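\documentclass[12pt,reqno]{amsart}
\usepackage{mathtools,amssymb,enumitem}
\setenumerate{leftmargin=*,label=\textup{(\arabic*)}}
\usepackage[margin=23mm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{mtheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vir}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ocfin}{\mathcal{O}_c^{\mathrm{fin}}}
\newcommand{\bt}{\boxtimes}
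\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Virasoro Tensor Categories via Characters and Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Creutzig, Jiang, Orosz Hunziker, Ridout and Yang: the finite-length Virasoro modules with $C_1$-cofinite composition factors form a braided tensor category at every central charge $c=13-6(t+t^{-1})$, and this category is semisimple, rigid and non-degenerate when $t\notin\QQ$. The key finiteness statement comes from comparing two characters. The fusion rules and rigidity come from the level-two null vectors and the hexagon axioms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fusion and tensor categories}
The fusion of degenerate Virasoro representations goes back to Belavin, Polyakov and Zamolodchikov \cite{BPZ}. Its mathematical setting is the theory of Huang, Lepowsky and Zhang \cite{HLZ}, which makes a category of modules over a vertex operator algebra into a braided tensor category once certain finiteness conditions are verified.

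Let $M(c,0)$ be the universal Virasoro vertex operator algebra of central charge $c$. It has two natural module categories. The first, $\cC_1$, consists of the lower-bounded $C_1$-cofinite modules and is closed under fusion \cite{N,Mi}. The second, $\ocfin$, consists of the finite-length modules with $C_1$-cofinite composition factors; it is abelian and closed under contragredients. Creutzig, Jiang, Orosz Hunziker, Ridout and Yang \cite{CJORY} proved that the two coincide and deduced that they form a braided tensor category. They also determined its structure for generic $c$.

\subsection{The problem}
The proof in \cite{CJORY} has two demanding parts. To obtain $\cC_1=\ocfin$, one shows that $C_1$-cofiniteness descends along a highest-weight filtration. This is done by following singular vectors through each extension, with a separate argument for each shape of embedding diagram. The same descent has since been adapted to other algebras \cite{CMOY,APRY}. The generic case then draws on results about self-extensions \cite{R,KRi}, the fusion rules of Frenkel and Zhu \cite{FZ2}, a coset realization \cite{ACL}, the theory of vertex algebra extensions \cite{CKM} and the rigidity theorem of Kazhdan and Lusztig \cite{KL}.

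Several general theorems have appeared since. Huang \cite{H2} showed that the $C_1$-cofinite modules of any vertex operator algebra form a braided monoidal category. Etingof and Penneys \cite{EP} showed that non-negligible objects of moderate growth in a braided category are rigid. McRae \cite{Mc2} obtained rigidity for the $C_1$-cofinite modules of any simple self-contragredient vertex operator algebra, provided that they are closed under contragredients. A proof based on these theorems still needs the equality $\cC_1=\ocfin$, as well as separate arguments for semisimplicity and non-degeneracy. Our aim is a short proof that uses neither these theorems nor the results listed above for the generic case.

\subsection{The main results}
Our proof rests on three observations.

First, the character of a $C_1$-cofinite module is at most a constant times $\prod_{n\ge2}(1-q^n)^{-1}$ as $q\to1$, while a Verma character has the further factor $(1-q)^{-1}$. So a $C_1$-cofinite module has no Verma subquotient. This removes the need to analyse extensions in proving $\cC_1=\ocfin$.

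Second, for generic $c$ the level-two null vector allows at most two summands in the product of $L_{1,2}$ with a simple module $L_{r,s}$. If one of the two were missing, the monodromy would be a scalar. The hexagon axioms force such a scalar to be $\pm1$, which the conformal weights forbid. Thus no higher singular vector has to be computed.

Third, $L_{1,2}\bt L_{1,2}$ has only two summands, so its braiding is a combination of the identity and the projection onto the unit. Substituting this into a hexagon axiom shows that $L_{1,2}$ is rigid.

Semisimplicity is read off from the Kac determinant, and we recover the main theorem of \cite{CJORY} in full.

\begin{mtheorem*}
Let $t\in\CC^\times$ and $c=13-6(t+t^{-1})$.
\begin{enumerate}
\item The fusion product makes $\ocfin$ a braided tensor category \textup{(Theorem~\ref{thm:tensor})}.
\item If $t\notin\QQ$, then this category is semisimple \textup{(Theorem~\ref{thm:ss})}, rigid \textup{(Theorem~\ref{thm:rigid})} and non-degenerate \textup{(Proposition~\ref{prop:nondeg})}.
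\end{enumerate}
\end{mtheorem*}

\noindent As in \cite{CJORY}, rigidity is not part of the definition of a tensor category. We quote three classical facts about Verma modules (Section~\ref{sec:verma}) and the general results of Huang--Lepowsky--Zhang and Miyamoto by which the tensor product is constructed (Section~\ref{sec:general}). All of these also underlie \cite{CJORY}.

\subsection{Related work and further directions}
We keep two short steps from \cite{CJORY} and prove them again: the induction on the dimension of the $C_1$-quotient in Theorem~\ref{thm:equal}, and the passage from there to Theorem~\ref{thm:tensor}, for which see also \cite[Thm.~2.7]{Mc1}. The spanning set in Lemma~\ref{lem:growth} is standard and goes back to Nahm \cite{N}. Detecting self-extensions by deforming the Shapovalov form is a known method, see \cite{GK}. Lemma~\ref{lem:bpz} is the classical calculation of \cite{BPZ}.

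The strategy of proving rigidity first for $L_{1,2}$ appears in \cite{MY}, following \cite{TW}, where it is carried out with hypergeometric connection formulae. The idea that a braiding can force rigidity is due to Etingof and Penneys. Our Lemma~\ref{lem:rigid} is a special case of \cite[Thm.~1.1]{EP}, which we prove directly by a calculation familiar from the Kauffman bracket \cite{K}. The multiplicativity of scalar monodromies is likewise familiar from simple currents. To our knowledge, its use to determine the generic fusion rules is new, as is the character argument for $\cC_1=\ocfin$.

The character argument needs only the Poincar\'e--Birkhoff--Witt (PBW) theorem. We expect it to shorten the corresponding steps in \cite{CMOY,APRY}, but do not pursue this here.

\section{Preliminaries}

\subsection{Modules}
Fix $t\in\CC^\times$ and $c=13-6(t+t^{-1})$; every $c\in\CC$ has this form. We consider representations of the Virasoro algebra $\vir$ of central charge $c$, so that
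\begin{equation}
[L_m,L_n]=(m-n)L_{m+n}+\frac{m^3-m}{12}\delta_{m+n,0}\,c.
\end{equation}
We write $\vir_{<0}$, $\vir_{\le-2}$ and $\vir_{\ge0}$ for the subalgebras spanned by the $L_n$ with $n$ in the indicated range, and $\cU(-)$ for enveloping algebras.

By a \emph{module} we mean a lower-bounded generalized $M(c,0)$-module. Equivalently \cite{FZ1,LL}, this is a representation $W=\bigoplus_{h\in\CC}W_{[h]}$ of $\vir$, graded by generalized $L_0$-eigenspaces, such that for each $h$ we have $W_{[h-n]}=0$ for all large integers $n$. It is \emph{grading-restricted} if every $W_{[h]}$ is finite-dimensional. Its \emph{contragredient} $W'$ is then the graded dual, on which $L_n$ acts as the transpose of $L_{-n}$.

Let $C_1(W)$ be the span of the vectors $u_{-1}w$, where $w\in W$ and $u\in M(c,0)$ has positive weight. The module $W$ is \emph{$C_1$-cofinite} if $\dim W/C_1(W)<\infty$. We shall always use the description
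\begin{equation}\label{eq:C1}
C_1(W)=\sum_{n\ge2}L_{-n}W.
\end{equation}
The inclusion $\supseteq$ holds because $(L_{-n}\Omega)_{-1}=L_{-n}$ for $n\ge2$, where $\Omega$ is the vacuum. Conversely, for $n\ge2$ and $k<0$, the iterate formula writes $(L_{-n}u)_kw$ as a combination of vectors in $L_{-m}W$ and $u_{-m}W$ with $m\ge2$. Since $\Omega_{-m}=0$, the inclusion $\subseteq$ follows by induction on the weight of $u$.

\subsection{Verma modules}\label{sec:verma}
Let $V(c,h)$ be the Verma module of highest weight $h$ and $L(c,h)$ its simple quotient. We write $v_h$ for the highest-weight vector of either. Every simple module is some $L(c,h)$, and $L(c,h)'\cong L(c,h)$. For $r,s\in\ZZ$, set
\begin{equation}\label{eq:hrs}
h_{r,s}=\frac{(rt-s)^2-(t-1)^2}{4t}.
\end{equation}

Let $\cU_N$ be the part of $\cU(\vir_{<0})$ that raises weights by $N$. Its dimension is the partition number $p(N)$. Let $\dagger$ be the anti-involution given by $L_n^\dagger=L_{-n}$. The \emph{Shapovalov form} is the symmetric bilinear form $G_N(y)$ on $\cU_N$, polynomial in $y$, such that
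\begin{equation}\label{eq:shap}
a^\dagger b\,w=G_N(L_0)(a,b)\,w\qquad(a,b\in\cU_N)
\end{equation}
whenever $L_nw=0$ for all $n>0$. Its radical at $y=h$ consists of the $a\in\cU_N$ with $av_h=0$ in $L(c,h)$.

The following three results are classical; a textbook account is \cite{IK}.

\begin{theorem}[Kac determinant formula]\label{thm:kac}
Up to a non-zero constant,
\[
\det G_N(y)=\prod_{r,s\ge1,\ rs\le N}(y-h_{r,s})^{p(N-rs)}.
\]
In particular, $V(c,h)$ is reducible exactly when $h$ lies in $H_c=\{h_{r,s}\mid r,s\ge1\}$.
\end{theorem}

\begin{prop}[\cite{As}]\label{prop:monic}
A singular vector of weight $h+N$ in $V(c,h)$ is congruent modulo $\sum_{n\ge2}L_{-n}V(c,h)$ to a non-zero multiple of $L_{-1}^Nv_h$.
\end{prop}

\begin{theorem}[\cite{FF}]\label{thm:FF}
Every submodule of $V(c,h)$ is a sum of Verma submodules. The Verma submodules form a finite or infinite sequence of layers, with one or two members each, and a member of any layer contains all members of the later layers.
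\end{theorem}

A non-zero submodule of $V(c,h)$ therefore contains all but finitely many of the Verma submodules, so only finitely many submodules contain it. This gives the one consequence of Theorem~\ref{thm:FF} that we need.

\begin{cor}\label{cor:FF}
The quotient of a Verma module by a non-zero submodule has finite length.
\end{cor}

\section{Comparison of the two categories}

\subsection{A character estimate}
For a $\CC$-graded vector space $W$ and a real number $0<q<1$, put
\[
\chi_W(q)=\sum_{h\in\CC}\dim W_{[h]}\;q^{\re h}\in[0,\infty].
\]

\begin{lemma}\label{lem:growth}
No subquotient of a $C_1$-cofinite module is a Verma module.
\end{lemma}

\begin{proof}
Let $W$ be $C_1$-cofinite and let $F$ be a graded complement of $C_1(W)$, so that $\dim F<\infty$. By \eqref{eq:C1},
\[
W_{[h]}=F_{[h]}+\sum_{n\ge2}L_{-n}W_{[h-n]}.
\]
As $W$ is lower-bounded, induction on the weight in each coset of $\ZZ$ gives $W=\cU(\vir_{\le-2})F$. If $V(c,h)$ is a subquotient of $W$, then the PBW theorem yields
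\begin{equation}
q^{\re h}\prod_{n\ge1}\frac1{1-q^n}=\chi_{V(c,h)}(q)\le\chi_W(q)\le\chi_F(q)\prod_{n\ge2}\frac1{1-q^n}.
\end{equation}
The products converge, so $q^{\re h}\le(1-q)\chi_F(q)$. Letting $q\to1$ gives $1\le0$, a contradiction.
\end{proof}

\subsection{Finite length}
We can now show that $\cC_1=\ocfin$.

\begin{theorem}\label{thm:equal}
The following conditions on a module $W$ are equivalent.
\begin{enumerate}
\item $W$ is $C_1$-cofinite.
\item $W$ has finite length and each composition factor is some $L(c,h)$ with $h\in H_c$.
\item $W$ belongs to $\ocfin$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). We prove that the length is finite by induction on $\dim W/C_1(W)$. If $W\ne0$, choose an $L_0$-eigenvector $w$ of weight $h$ such that $W_{[h-n]}=0$ for all $n\ge1$. Then $w\notin C_1(W)$, and $w$ generates a highest-weight submodule $U$. By Lemma~\ref{lem:growth}, $U$ is not a Verma module, so it has finite length by Corollary~\ref{cor:FF}. The $C_1$-quotient of $W/U$ is $W/(C_1(W)+U)$, which has smaller dimension than that of $W$. Hence $W/U$ has finite length, and so does $W$. By Lemma~\ref{lem:growth} again, no composition factor is a Verma module, so their highest weights lie in $H_c$.

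(2)$\Rightarrow$(3). Let $L=L(c,h)$ with $h\in H_c$. By the PBW theorem, $L/C_1(L)$ is spanned by the images of the $L_{-1}^kv_h$. Some singular vector of $V(c,h)$ vanishes in $L$, so Proposition~\ref{prop:monic} gives $L_{-1}^Nv_h\in C_1(L)$ for some $N$. Since $L_{-1}$ preserves $C_1(L)$, we get $\dim L/C_1(L)\le N$.

(3)$\Rightarrow$(1). The functor $W\mapsto W/C_1(W)$ takes $\vir_{\le-2}$-coinvariants and is therefore right exact. So an extension of $C_1$-cofinite modules is $C_1$-cofinite.
\end{proof}

\section{Tensor structure for arbitrary central charge}

\subsection{Tensor products of modules}\label{sec:general}
We recall what is needed from the general theory, stated for $M(c,0)$. Intertwining operators are allowed to be logarithmic. A \emph{tensor product} $W_1\bt W_2$ in a category of modules is an object with a natural isomorphism
\begin{equation}\label{eq:univ}
\Hom(W_1\bt W_2,W_3)\cong\Bigl\{\text{intertwining operators of type }\tbinom{W_3}{W_1\,W_2}\Bigr\}.
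\end{equation}
For each $z\in\CC^\times$, this is equivalent to a $P(z)$-tensor product \cite[III, Prop.~4.8]{HLZ}. An intertwining operator $\cY$ is \emph{surjective} if the coefficients of the series $\cY(w_1,x)w_2$ span $W_3$.

\begin{theorem}[\cite{Mi}]\label{thm:miyamoto}
Any two modules $W_1,W_2\in\cC_1$ have a tensor product in $\cC_1$. Every module $W_3$ admitting a surjective intertwining operator of type $\binom{W_3}{W_1\,W_2}$ is $C_1$-cofinite.
\end{theorem}

For $z\in\CC^\times$, the functionals on $W_1\otimes W_2$ that satisfy the \emph{$P(z)$-compatibility condition} of \cite[IV]{HLZ} form a weak module, which we denote by $\mathrm{Comp}_z(W_1,W_2)$. We need only one of its properties \cite[IV, Prop.~5.24]{HLZ}: for every grading-restricted submodule $U$, there is an intertwining operator $\cY$ of type $\binom{U'}{W_1\,W_2}$ with
\begin{equation}\label{eq:taut}
\langle\mu,\cY(w_1,z)w_2\rangle=\mu(w_1\otimes w_2)\qquad(\mu\in U).
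\end{equation}

\begin{theorem}[\cite{HLZ,H1}]\label{thm:HLZ}
Let $\cC$ be a full category of $C_1$-cofinite modules of finite length that contains $M(c,0)$ and is closed under subquotients, finite direct sums and contragredients. Suppose that, for all $W_1,W_2\in\cC$ and $z\in\CC^\times$:
\begin{enumerate}
\item $W_1$ and $W_2$ have a tensor product in $\cC$;
\item every lower-bounded submodule of $\mathrm{Comp}_z(W_1,W_2)$ generated by one generalized $L_0$-eigenvector belongs to $\cC$.
\end{enumerate}
Then $(\cC,\bt)$ is a braided tensor category with unit $\one=M(c,0)$.
\end{theorem}

\noindent This combines \cite[VII, Thm.~11.8]{HLZ}, \cite[Thm.~3.1]{H1} and \cite[VIII, Thm.~12.15]{HLZ}. Non-real weights are permitted because the objects have finite length \cite[Rem.~3.2]{H1}.

We write $\sigma_{A,B}$ for the braiding and $m_{A,B}=\sigma_{B,A}\sigma_{A,B}$ for the \emph{monodromy}. The twist $\theta=e^{2\pi iL_0}$ satisfies the balancing equation (see \cite[Sec.~3]{CKM})
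\begin{equation}\label{eq:balance}
\theta_{A\bt B}=m_{A,B}\,(\theta_A\bt\theta_B).
\end{equation}

\subsection{The braided tensor structure}
It remains to check the hypotheses of Theorem~\ref{thm:HLZ}.

\begin{theorem}\label{thm:tensor}
For every $c\in\CC$, the product $\bt$ makes $\ocfin$ a braided tensor category.
\end{theorem}

\begin{proof}
By definition, $\ocfin$ is closed under subquotients and finite direct sums. It is closed under contragredients because $L(c,h)'\cong L(c,h)$. By Theorem~\ref{thm:equal} it equals $\cC_1$. It therefore contains $M(c,0)$, whose $C_1$-quotient is spanned by the vacuum, and it satisfies condition (1) by Theorem~\ref{thm:miyamoto}.

Let $U$ be a submodule as in condition (2), with generator $\lambda$. As $U$ is lower-bounded, $\cU(\vir_{\ge0})\lambda$ is finite-dimensional, so $U=\cU(\vir_{<0})\,\cU(\vir_{\ge0})\lambda$ is grading-restricted. Take $\cY$ as in \eqref{eq:taut}. That formula shows that no non-zero $\mu\in U$ annihilates all coefficients of $\cY$, so $\cY$ is surjective. Theorem~\ref{thm:miyamoto} gives $U'\in\cC_1=\ocfin$, and hence $U\cong U''\in\ocfin$.
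\end{proof}

\section{Generic central charge}

From now on $t\notin\QQ$. By \eqref{eq:hrs}, we then have
\begin{equation}\label{eq:distinct}
h_{r,s}=h_{r',s'}\iff(r,s)=\pm(r',s').
\end{equation}
The simple objects of $\ocfin$ are therefore the pairwise non-isomorphic modules $L_{r,s}=L(c,h_{r,s})$ with $r,s\ge1$. We set $L_{r,0}=L_{0,s}=0$. Replacing $t$ by $t^{-1}$ fixes $c$ and interchanges the two indices, so every statement about $s$ has a counterpart for $r$.

\subsection{Semisimplicity}
Both results of this subsection come from the multiplicities in the Kac determinant.

\begin{lemma}\label{lem:hw}
Every highest-weight module is a Verma module or is simple. In particular, $\one=L_{1,1}$.
\end{lemma}

\begin{proof}
It suffices to show that the maximal proper submodule $J$ of $V(c,h_{r,s})$ is simple for $r,s\ge1$. By \eqref{eq:distinct}, $\det G_N$ vanishes at $h_{r,s}$ to order exactly $p(N-rs)$, and this order bounds the corank of $G_N(h_{r,s})$. So $J$ is zero below level $rs$, is non-zero at level $rs$, and has dimension at most $p(N-rs)$ at level $N$. A non-zero vector of level $rs$ in $J$ is therefore singular. Since $\cU(\vir_{<0})$ has no zero divisors, it generates a Verma module, which equals $J$ by the dimension bound. Its highest weight $h_{r,s}+rs=h_{-r,s}$ is not in $H_c$, so $J$ is simple.
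\end{proof}

\noindent This lemma implies Corollary~\ref{cor:FF} for $t\notin\QQ$, so the generic case does not depend on Theorem~\ref{thm:FF}.

\begin{theorem}\label{thm:ss}
If $t\notin\QQ$, then $\ocfin$ is semisimple.
\end{theorem}

\begin{proof}
As all objects have finite length, it suffices to split every exact sequence
\[
0\to L(c,h')\to E\to L(c,h)\to0
\]
in $\ocfin$. Taking contragredients if necessary, we may assume that $\re h\le\re h'$. Lift $v_h$ to $w\in E_{[h]}$. Then $L_nw=0$ for $n>0$, and $w'=(L_0-h)w$ lies in $L(c,h')$.

Suppose that $w'\ne0$. Then $h=h'$ and $w'$ is a highest-weight vector of $L(c,h')$. Write $h=h_{r,s}$ with $r,s\ge1$, put $G=G_{rs}$, and choose $u\ne0$ in the radical of $G(h)$. The vector $uw$ maps to zero in $L(c,h)$, so $uw=bw'$ for some $b\in\cU_{rs}$. For any polynomial $g$ we have $g(L_0)w=g(h)w+\frac{dg}{dy}(h)w'$. Hence \eqref{eq:shap} gives
\[
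\frac{dG}{dy}(h)(u,u)\,w'=u^\dagger u\,w=u^\dagger b\,w'=G(h)(u,b)\,w'=0.
\]
In a basis of $\cU_{rs}$ beginning with $u$, the first row and column of $G(y)$ are thus divisible by $y-h$, and their common entry is divisible by $(y-h)^2$. So $(y-h)^2$ divides $\det G(y)$. But $h$ is a simple zero of this determinant, by Theorem~\ref{thm:kac} and \eqref{eq:distinct}.

Therefore $w'=0$, and $w$ generates a highest-weight submodule of $E$. By Lemmas~\ref{lem:growth} and~\ref{lem:hw}, this submodule is simple, so it maps isomorphically onto $L(c,h)$.
\end{proof}

\subsection{Fusion rules}
Write $X=L_{1,2}$. For given $r,s\ge1$, set
\begin{equation}\label{eq:delta}
\delta_\pm=h_{r,s\pm1}-h_{r,s}-h_{1,2}=\frac{1\mp r}{2}+\frac{\pm s-1}{2t}.
\end{equation}
Note that neither $\delta_+$ nor $\delta_-$ is rational when $s\ge2$. We begin with an upper bound.

\begin{lemma}\label{lem:bpz}
The module $X\bt L_{r,s}$ is isomorphic to a direct summand of $L_{r,s-1}\oplus L_{r,s+1}$.
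\end{lemma}

\begin{proof}
Put $h=h_{r,s}$ and let $\cY$ be an intertwining operator of type $\binom{L(c,h')}{X\;L(c,h)}$. Let $v$ be the highest-weight vector of $X$ and set $\Phi(x)=\cY(v,x)$. The vector $(tL_{-1}^2-L_{-2})v$ is killed by $L_1$ and $L_2$, so it is zero. The Jacobi identity and the $L_{-1}$-derivative property therefore give
\begin{align}
[L_n,\Phi(x)]&=x^n\bigl(x\partial_x+(n+1)h_{1,2}\bigr)\Phi(x),\label{eq:comm}\\
t\,\partial_x^2\Phi(x)&=\sum_{n\le-2}x^{-n-2}L_n\Phi(x)+\sum_{n\ge-1}x^{-n-2}\Phi(x)L_n.\label{eq:null}
\end{align}
Let $f(x)=\langle v^*,\Phi(x)v_h\rangle$, where $v^*$ is the highest-weight vector of $L(c,h')'$. The case $n=0$ of \eqref{eq:comm} shows that $f(x)=ax^\delta$, with $a\in\CC$ and $\delta=h'-h-h_{1,2}$.

If $a=0$, then \eqref{eq:comm} with $n<0$ gives $\langle v^*,\Phi(x)w\rangle=0$ for all $w$, and \eqref{eq:comm} with $n>0$ then gives $\Phi=0$. The vectors $u\in X$ with $\cY(u,x)=0$ form a submodule, so $\cY=0$. Hence the intertwining operators of this type form a space of dimension at most one.

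If $a\ne0$, take the same matrix coefficient of \eqref{eq:null}. By the case $n=-1$ of \eqref{eq:comm}, the result is $tf''=-x^{-1}f'+hx^{-2}f$, that is,
\[
t\delta^2-(t-1)\delta-h_{r,s}=0.
\]
The discriminant is $(rt-s)^2$ and the roots are $\delta_\pm$. Thus $h'=h_{r,s\pm1}$. Since $h_{r,0}\notin H_c$, the lemma follows from \eqref{eq:univ} and semisimplicity.
\end{proof}

Apply skew-symmetry and then the adjoint operation \cite[II, Props.~3.44 and~3.46]{HLZ} to the action of $M(c,0)$ on $X$. This gives a non-zero intertwining operator of type $\binom{\one'}{X\;X'}$. As $X$ and $\one$ are simple, they are self-contragredient. By semisimplicity, there are thus morphisms
\begin{equation}\label{eq:retract}
\iota\colon\one\to X\bt X,\qquad\eps\colon X\bt X\to\one,\qquad\eps\iota=\id_\one.
\end{equation}

The remaining arguments are categorical. We suppress the associativity and unit isomorphisms, so that $\sigma_{A,\one}=\sigma_{\one,A}=\id_A$ and the hexagon axioms read
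\begin{equation}\label{eq:hex}
\begin{aligned}
\sigma_{A,B\bt C}&=(\id_B\bt\sigma_{A,C})(\sigma_{A,B}\bt\id_C),\\
\sigma_{A\bt B,C}&=(\sigma_{A,C}\bt\id_B)(\id_A\bt\sigma_{B,C}).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:fusion}
For all $r,s\ge1$,
\[
L_{1,2}\bt L_{r,s}\cong L_{r,s-1}\oplus L_{r,s+1}\quad\text{and}\quad L_{2,1}\bt L_{r,s}\cong L_{r-1,s}\oplus L_{r+1,s}.
\]
\end{theorem}

\begin{proof}
By symmetry, it suffices to prove the first formula. Let $L=L_{r,s}$ and suppose that $m_{X,L}=\mu\,\id$ for some $\mu\in\CC$. By \eqref{eq:hex},
\[
m_{X\bt X,L}=(\id_X\bt\sigma_{L,X})(m_{X,L}\bt\id_X)(\id_X\bt\sigma_{X,L})=\mu\,(\id_X\bt m_{X,L})=\mu^2\,\id.
\]
Naturality and \eqref{eq:retract} then give
\[
\id_L=m_{\one,L}=(\eps\bt\id_L)\,m_{X\bt X,L}\,(\iota\bt\id_L)=\mu^2\,\id_L,
\]
so $\mu^2=1$.

If $X\bt L$ were zero, this would apply to every $\mu\in\CC$, which is absurd. By Lemma~\ref{lem:bpz}, this settles the case $s=1$. If $s\ge2$ and $X\bt L$ were isomorphic to just one of $L_{r,s\pm1}$, then by \eqref{eq:balance} it would apply to $\mu=e^{2\pi i\delta_\pm}$. This is impossible because $\delta_\pm\notin\QQ$. So both summands occur.
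\end{proof}

\begin{remark}
All generic fusion rules follow, including those of \cite{FZ2,CJORY}. Define polynomials by $P_0=0$, $P_1=1$ and $yP_n=P_{n-1}+P_{n+1}$. Theorem~\ref{thm:fusion} gives $[L_{r,s}]=P_r([L_{2,1}])\,P_s([L_{1,2}])$ in the Grothendieck ring. The Clebsch--Gordan rule for these Chebyshev polynomials then yields
\[
L_{r,s}\bt L_{r',s'}\cong\bigoplus_{i=1}^{\min(r,r')}\ \bigoplus_{j=1}^{\min(s,s')}L_{r+r'+1-2i,\;s+s'+1-2j}.
\]
\end{remark}

\subsection{Rigidity and non-degeneracy}
A second use of the hexagon axioms shows that the maps \eqref{eq:retract} define a duality after rescaling.

\begin{lemma}\label{lem:rigid}
The module $X=L_{1,2}$ is its own left and right dual.
\end{lemma}

\begin{proof}
Since $X$ is simple, there are scalars $\zeta$ and $\zeta'$ with
\[
(\eps\bt\id_X)(\id_X\bt\iota)=\zeta\,\id_X,\qquad(\id_X\bt\eps)(\iota\bt\id_X)=\zeta'\,\id_X.
\]
Evaluating $(\eps\bt\eps)(\id_X\bt\iota\bt\id_X)$ in the two possible orders gives $\zeta\eps=\zeta'\eps$, so $\zeta=\zeta'$. It suffices to show that $\zeta\ne0$, for then $\eps$ and $\zeta^{-1}\iota$ are an evaluation and a coevaluation.

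As $X\bt X\cong\one\oplus L_{1,3}$, we can write $\sigma=\sigma_{X,X}=a\,\id+b\,\iota\eps$ with $a,b\in\CC$. In particular, $\sigma\iota=(a+b)\iota$. Suppose that $\zeta=0$. Then $(\sigma\bt\id_X)(\id_X\bt\iota)=a\,(\id_X\bt\iota)$. Naturality of the braiding and \eqref{eq:hex} now give
\begin{align*}
\iota\bt\id_X=\sigma_{X,X\bt X}\,(\id_X\bt\iota)
&=(\id_X\bt\sigma)(\sigma\bt\id_X)(\id_X\bt\iota)\\
&=a(a+b)\,(\id_X\bt\iota).
\end{align*}
Composing with $\eps\bt\id_X$, we obtain $\id_X=a(a+b)\zeta\,\id_X=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:rigid}
If $t\notin\QQ$, then $\ocfin$ is rigid.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rigid} and symmetry, $L_{1,2}$ and $L_{2,1}$ are rigid. Rigid objects are closed under tensor products and finite direct sums. They are also closed under direct summands, the dual of the image of an idempotent being the image of its transpose. By Theorem~\ref{thm:fusion}, $L_{r,s}$ is a summand of $L_{2,1}^{\bt(r-1)}\bt L_{1,2}^{\bt(s-1)}$, so it is rigid. By Theorem~\ref{thm:ss}, every object is a finite direct sum of such modules.
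\end{proof}

An object $T$ is \emph{transparent} if $m_{A,T}=\id$ for every object $A$. \emph{Non-degeneracy} means that every transparent object is a finite direct sum of copies of $\one$.

\begin{prop}\label{prop:nondeg}
If $t\notin\QQ$, then $\ocfin$ is non-degenerate.
\end{prop}

\begin{proof}
Direct summands of transparent objects are transparent, so it suffices to consider the $L_{r,s}$. By \eqref{eq:balance}, the monodromy acts on the summand $L_{r,s+1}$ of $X\bt L_{r,s}$ as $e^{2\pi i\delta_+}$. By \eqref{eq:delta}, this differs from $1$ when $s\ge2$. A transparent $L_{r,s}$ therefore has $s=1$ and, by symmetry, $r=1$.
\end{proof}

\end{document}
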